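\documentclass[pre,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{^{\intercal}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sfull}{\sigma_{\mathrm{full}}}

\begin{document}

\title{Threshold of full synchronization in dissipatively coupled harmonic oscillator lattices of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harmonic oscillators with purely dissipative coupling synchronize if their frequencies are close enough. We determine how close they must be on a periodic lattice of $N$ sites in any dimension $d$. For Gaussian frequencies we prove that the tolerable width is of order $N^{-(4-d)/(2d)}$ for $d\le3$ and $(\ln N)^{-1/2}$ for $d=4$. For $d\ge5$ it is $(\ln N)^{-1/d}$ up to powers of $\ln\ln N$, although perturbation theory suggests a size-independent value. At this scale the synchronized fraction of the lattice drops from one to zero.
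\end{abstract}

\maketitle

\section{Introduction}

Interacting oscillators with different natural frequencies can settle on a common rhythm, as seen in lasers, Josephson junctions and biological clocks \cite{Pikovsky}. How much frequency disorder a large array tolerates depends on its size and geometry. For nonlinear phase oscillators on lattices this question has a long history \cite{StrogatzMirollo}. A linearized analysis and simulations indicate that their phase order survives the thermodynamic limit above four dimensions \cite{Hong}.

Moreno, W\"achtler and Eisfeld showed that \textit{harmonic} oscillators can synchronize as well, if they are coupled dissipatively and the loss is tuned such that a single mode is undamped \cite{MWE23}. They solved the cases of two oscillators and of identical oscillators, and treated disordered rings of five numerically. They left open the interplay with localization in large systems with very weak disorder. The journal version of their work adds the scaling law $\sfull\sim N^{-3/2}$ for the frequency width up to which a ring of $N$ oscillators is fully synchronized \cite{MWE24}. We know of no corresponding result in higher dimensions.

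The dynamical matrix of this model is an Anderson Hamiltonian with an imaginary random potential. Such operators have rare, weakly damped states in regions where the potential is nearly constant \cite{Izyumov,Silvestrov}. Silvestrov estimated their density at strong disorder \cite{Silvestrov}. To establish synchronization one has to show that an extended mode is less damped than all of them. Neither the Rayleigh--Ritz principle nor the classical Perron--Frobenius theorem is available, and the relevant disorder far exceeds the spectral gap. Even for a real potential, the Green's function at the critical scaling in four dimensions was analyzed only recently \cite{GabrielRosati,DengShen}.

In this work we prove that on a $d$-dimensional lattice
\begin{equation}
\label{eq:main}
\sfull\asymp
\begin{cases}
N^{-(4-d)/(2d)}, & d\le3,\\
(\ln N)^{-1/2}, & d=4,\\
(\ln N)^{-1/d+o(1)}, & d\ge5,
\end{cases}
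\end{equation}
where $\asymp$ denotes equality up to bounded factors. The exponent for $d=1$ is that of Ref.~\cite{MWE24}. We use the following terms:\\
--- The lattice \textit{synchronizes} if the loss can be chosen such that one mode is undamped and all others decay.\\
--- The \textit{synchronized fraction} is the share of the lattice that this mode occupies, measured as in Ref.~\cite{MWE23}.\\
--- The \textit{threshold} $\sfull$ is the smallest frequency width at which the mean synchronized fraction has dropped by a prescribed tolerance.

Section~\ref{sec:model} introduces the model. In Sec.~\ref{sec:criterion} we show that a sufficiently flat eigenvector is always the least damped one, and in Sec.~\ref{sec:average} that such an eigenvector exists for typical frequencies. The results for $d\le4$ and $d\ge5$ are stated and proven in Secs.~\ref{sec:low} and \ref{sec:high}. Section~\ref{sec:concl} contains the conclusions.

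\section{Model and basic formalism}

\subsection{Oscillator lattices with dissipative coupling}
\label{sec:model}

The oscillators occupy the $N=L^d$ sites of $(\mathbb Z/L\mathbb Z)^d$, $L\ge3$. In units of the coupling, their complex amplitudes obey
\begin{equation}
\frac{d}{d\tau}a_x=[-\ii(\bar\omega+\Delta_x)-g]a_x+\sum_{y\sim x}a_y ,
\end{equation}
where the sum runs over nearest neighbors and $g$ is the loss rate. The detunings $\Delta_x$ are independent centered Gaussians of width $\sigma\le1$. For $d=1$ this is the attractively coupled ring of Ref.~\cite{MWE23}. For even $L$, repulsive coupling is covered by reversing the sign of $a_x$ on one sublattice.

The solution is $a(\tau)=\ee^{(2d-g-\ii\bar\omega-H)\tau}a(0)$ with
\begin{equation}
H=H_0+\ii\Delta,\qquad H_0=\nabla\tr\nabla .
\end{equation}
Here $\nabla_jf(x)=f(x+e_j)-f(x)$, and functions act as diagonal matrices. We call an eigenvector $\psi$ \textit{dominant with gap} $\gamma>0$ if its eigenvalue $E$ is simple and all other eigenvalues have real part at least $\re E+\gamma$. The lattice then synchronizes for $g=2d-\re E$, from every initial state with $\psi\tr a(0)\neq0$.

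Writing $\av{\cdot}$ for the spatial mean, the synchronized fraction is
\begin{equation}
\frac{\mathcal S}{N}=\frac{\av{|\psi|^2}^2}{\av{|\psi|^4}},
\end{equation}
where $\psi$ is an eigenvector with minimal $\re E$. If there are several, any choice may be made. With $\EE$ the disorder average and $0<\eta<1$ the tolerance, we set
\begin{equation}
\sfull=\inf\{\sigma:\ \EE\,\mathcal S\le(1-\eta)N\}.
\end{equation}

Three elementary properties of the symmetric matrix $H=H\tr$ are used throughout:
\begin{itemize}
\item[(i)] Eigenvectors of different eigenvalues obey $\psi\tr\phi=0$. An eigenvalue with a one-dimensional eigenspace is simple if $\psi\tr\psi\ne0$, because $(H-E)\phi=\psi$ would give $\psi\tr\psi=0$.
\item[(ii)] If $A_\psi$ multiplies $\nabla_jf(x)$ by $\psi_x\psi_{x+e_j}$, then
\begin{equation}
\label{eq:gst}
\psi(H-E)\psi=\nabla\tr A_\psi\nabla .
\end{equation}
\item[(iii)] For simple $E$, a change $h$ of the detunings gives to first order $(H-E)\delta\psi=-\ii(h-h_\psi)\psi$, where $h_\psi=\av{\psi^2h}/\av{\psi^2}$.
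\end{itemize}

The norms $\|\cdot\|_p$ refer to unnormalized sums, and $\|\cdot\|_{p\to q}$ are the operator norms. Constants $c,C>0$ depend only on $d$ and on fixed exponents. The inverse of $H_0$ on mean-zero functions is $G$, with $G1=0$. The standard bounds on the heat kernel $\ee^{-tH_0}$ \cite{LawlerLimic} give $|\nabla G(x)|\le C(1+|x|)^{1-d}$ and, for $d\ge3$,
\begin{equation}
\label{eq:Gplus}
G_+(x):=G(x)+CL^{2-d}\asymp(1+|x|)^{2-d}.
\end{equation}
The eigenvalues of $H_0$ are $\mu_k=4\sum_j\sin^2(k_j/2)$.

\subsection{A criterion for the least damped mode}
\label{sec:criterion}

We write $\psi=\ee^u$ with complex $u$ and $\av u=0$. Uniform smallness of $u$ would be too restrictive in four dimensions. We therefore use the mean oscillation over all cubes $B$,
\begin{equation}
\|u\|_*=\max_B\big\langle|u-\av u_B|^2\big\rangle_B^{1/2}.
\end{equation}

\paragraph{Tools from harmonic analysis:}
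The lattices are doubling metric measure spaces, uniformly in $L$. The following known results thus hold with constants independent of $L$.

The John--Nirenberg inequality \cite{JN} states that $\av{\exp(c|u-\av u_B|/\|u\|_*)}_B\le C$. Hence any fixed power of $|\psi|$ is a Muckenhoupt weight with bounded characteristic once $\|u\|_*$ is small.

Calder\'on--Zygmund operators are bounded in $q$-norms with Muckenhoupt $A_q$ weights, $1<q<\infty$ \cite{Lorist}. This covers Fourier multipliers $P$ with $|\hat P(0)|\le C$ and $|\partial^\beta\hat P(k)|\le C_\beta|k|^{-|\beta|}$ for $|k|\ge\pi/L$, whose kernel bounds follow by dyadic decomposition and periodization. The holomorphic family $\ee^{-zu}P\ee^{zu}$ is therefore bounded for $|z|\le c/\|u\|_*$. As in Ref.~\cite{CRW}, Cauchy's estimate gives
\begin{equation}
\label{eq:CZ}
\|\psi^{-2}P\psi^2-P\|_{q\to q}\le C\|u\|_* .
\end{equation}

The weighted Hardy--Littlewood--Sobolev inequality \cite{Kairema} states that the kernel $(1+|x-y|)^{-3d/4}$, conjugated with an $A_{p,q}$ weight, is bounded from $p$ to $q$ for $1<p<4$ and $1/q=1/p-1/4$. For small $\|u\|_*$ it yields
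\begin{equation}
\label{eq:HLS}
\|\psi^{-2}\nabla G\,\psi^2\|_{p\to q}\le C\max(1,L^{1-d/4}).
\end{equation}
We fix a small constant $\epsilon_0$ and assume $\|u\|_*\le\epsilon_0$ for the rest of this subsection.

\paragraph{Dominance:}
\textit{If $\psi=\ee^u$ is an eigenvector, it is dominant with gap $L^{-2}/\sqrt2$.}

To prove this, let $\psi f$ be an eigenvector with eigenvalue $E+\nu$, and let $D$ be the column $(\nabla,\sqrt{-\nu})$. Equation~\eqref{eq:gst} becomes
\begin{equation}
D\tr\psi^2(1+b)Df=0 .
\end{equation}
The diagonal matrix $b$ has entries $\ee^{\nabla_ju}-1$ and $0$, so $|b|\le C\epsilon_0$. Suppose that $\nu\neq0$ and that $|\nu|\le L^{-2}$ or $|\arg\nu|\ge\pi/4$. Then $|\mu_k-\nu|\ge c(|k|^2+|\nu|)$ for $k=0$ and for $|k|\ge\pi/L$. Hence Eq.~\eqref{eq:CZ} applies to $P=D(H_0-\nu)^{-1}D\tr$, uniformly in $\nu$. Since $PD=D$,
\begin{equation}
Df=[P-\psi^{-2}P\psi^2(1+b)]Df .
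\end{equation}
The bracket has norm at most $C\epsilon_0\le1/2$, which forces $f=0$. All $\nu\ne0$ therefore have $\re\nu\ge L^{-2}/\sqrt2$. For $\nu=0$ the same argument with $D=\nabla$ and $P=\nabla G\nabla\tr$ shows that $f$ is constant. Finally $\av{\psi^2}=1+O(\epsilon_0)$, so $E$ is simple by (i).

This criterion is a complex Perron--Frobenius theorem; see Ref.~\cite{Rugh} for a different one based on cones. Small mean oscillation of the logarithm of a coefficient is a known condition in elliptic regularity theory \cite{Balci}.

\paragraph{Response to the detunings:}
Whether or not $\psi$ is an eigenvector, the last argument shows that $\nabla\tr A_\psi\nabla$ is invertible on mean-zero functions. Let $f=X[u]h$ be the mean-zero solution of
\begin{equation}
\label{eq:X}
\nabla\tr A_\psi\nabla f=-\ii\psi^2(h-h_\psi).
\end{equation}
The matrix $X[u]$ is holomorphic in $u$. For an eigenvector it is the derivative of $u$ with respect to $\Delta$, by (ii) and (iii). We claim that for a vector $\xi$ of independent standard Gaussians
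\begin{equation}
\label{eq:response}
\EE\|X[u]\xi\|_*\le\Lambda:=C\begin{cases}L^{2-d/2},&d\le3,\\ \sqrt{\ln L},&d\ge4.\end{cases}
\end{equation}
Apply $\psi^{-2}\nabla G$ to Eq.~\eqref{eq:X} and use Eqs.~\eqref{eq:CZ} and \eqref{eq:HLS}. The inequalities of H\"older and John--Nirenberg give $\|h_\psi\|_p\le C\|h\|_p$, and we obtain
\begin{equation}
\label{eq:grad}
\|\nabla f\|_q\le C\max(1,L^{1-d/4})\|h\|_p
\end{equation}
for $(p,q)=(2,4)$, $(3/2,12/5)$ and $(3,12)$.

For $d\le3$, Morrey's inequality turns this into $|f_x-f_y|\le CL^{2-d/2}(|x-y|/L)^{1-d/4}\|h\|_2$. Dudley's bound \cite{LT} then gives $\EE\|X\xi\|_\infty\le CL^{2-d/2}$.

For $d\ge5$, $|f_x|\le\|\nabla G\|_{4/3}\|\nabla f\|_4\le C\|h\|_2$. The $N$ entries of $X\xi$ are Gaussians of bounded variance, so $\EE\|X\xi\|_\infty\le C\sqrt{\ln L}$.

For $d=4$, real interpolation \cite{BL} of Eq.~\eqref{eq:grad} bounds the Lorentz norm $\|\nabla f\|_{4,2}$ by $C\|h\|_2$. The dual norm is $\|\nabla G\|_{4/3,2}\le C\sqrt{\ln L}$, so the entries of $X\xi$ have variance at most $C\ln L$. The oscillation of $X\xi$ on a given cube thus has mean at most $C\sqrt{\ln L}$. By Poincar\'e's inequality, the oscillation of $f$ is at most $C\|\nabla f\|_4\le C\|h\|_2$, so it is a $C$-Lipschitz function of $h$. Gaussian concentration \cite{LT} and a union bound over the at most $L^5$ cubes complete the proof of Eq.~\eqref{eq:response}.

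\subsection{From the response to typical frequencies}
\label{sec:average}

The response is controlled only as long as $u$ is small. We now show that this suffices to keep $u$ small. Since the argument is needed twice, we formulate it for any translation-invariant norm $\|\cdot\|$ on mean-zero functions.

Let $\mathcal G\ni0$ be a translation-invariant set of detunings, and let $\mathcal G^+$ consist of all points at Euclidean distance less than one from it. Let $\mathcal U\subset\mathcal G^+$ be open and translation invariant, with $0\in\mathcal U$. On $\mathcal U$, let $u(\Delta)$ be a smooth, translation-covariant map to mean-zero functions such that
\begin{itemize}
\item[(a)] $u(0)=0$, $\|u\|<\epsilon_0$, and $\|u\|\to\epsilon_0$ at each boundary point of $\mathcal U$ in $\mathcal G^+$;
\item[(b)] $\EE_\xi\|u'(\Delta)\xi\|\le\Lambda$ on $\mathcal U$.
\end{itemize}
Define $\chi=(1-\|u\|/\epsilon_0)[1-\dist(\Delta,\mathcal G)]$ on $\mathcal U$ and $\chi=0$ elsewhere, and let $\beta_p=(\sigma\Lambda)^p+\PP(\Delta\notin\mathcal G)$. \textit{If $\beta_1\le c$ at the width $\sigma$ and at all smaller widths, then for every $p\ge1$}
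\begin{equation}
\label{eq:boot}
\PP(\chi\le\tfrac12)+\EE\|\chi u\|^p\le C_p\beta_p .
\end{equation}

The proof uses the Maurey--Pisier inequality \cite{Pisier}. Combined with the equivalence of Gaussian moments \cite{LT}, it states for locally Lipschitz, vector-valued $\Phi(\Delta)$ that
\begin{equation}
\label{eq:MP}
\EE\|\Phi-\EE\Phi\|^p\le C_p\sigma^p\,\EE\big(\EE_\xi\|\Phi'(\Delta)\xi\|\big)^p .
\end{equation}
By (a) and (b), $\chi$ and $\chi u$ are Lipschitz on the whole space. The gradient of the distance is at most one and vanishes almost everywhere on $\mathcal G$. Moreover $\EE(\chi u)=0$, because this function is constant in space and has spatial mean zero. Thus
\begin{equation}
\label{eq:chi}
\EE\|\chi u\|^p+\EE|\chi-\EE\chi|^p\le C_p\beta_p .
\end{equation}
On $\mathcal G$ we have $\chi(1-\chi)=\|\chi u\|/\epsilon_0$, and it follows that $\EE\chi\,(1-\EE\chi)\le C\beta_1$. Hence $\EE\chi$ is close to zero or close to one. It is continuous in $\sigma$ and equals one at $\sigma=0$, so $\EE\chi\ge3/4$. Equation~\eqref{eq:chi} and Markov's inequality now give Eq.~\eqref{eq:boot}.

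As a first application, let $\mathcal G$ be the whole space, and let $\mathcal U$ be the set where $H$ has an eigenvector $\ee^u$ with $\av u=0$ and $\|u\|_*<\epsilon_0$. This eigenvector is dominant, hence unique up to a factor and smooth in $\Delta$. It determines $u$ because $\nabla u$ is small. Property (a) holds because limits of eigenvectors are eigenvectors, and (b) is Eq.~\eqref{eq:response}. Thus Eq.~\eqref{eq:boot} holds in every dimension, with $\beta_p=(\sigma\Lambda)^p$, whenever $\sigma\Lambda\le c$.

\section{Results}

We begin with $d\le4$, where synchronization degrades gradually through long-wavelength distortions. We then turn to $d\ge5$, where it is destroyed by rare regions.

\subsection{Lattices up to four dimensions ($d\le4$)}
\label{sec:low}

\paragraph{Overview:}
The result involves two sums over wave vectors,
\begin{align}
K^2&=\frac1N\sum_{k\ne0}\frac1{\mu_k^2},\\
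\label{eq:Q}
Q&=\frac2{N^2}\sum_{k,\,l,\,k+l\ne0}\frac{(\mu_k+\mu_l-\mu_{k+l})^2}{\mu_k^2\,\mu_l^2\,\mu_{k+l}^2}.
\end{align}
The first is familiar from the linearized phase model \cite{Hong} and satisfies $K\asymp\Lambda$ for $d\le4$. Let $s=\sigma K$.

\textit{There is $s_0>0$ such that, for all $L$, $s\le s_0$ and $p\ge1$, a dominant mode with gap $L^{-2}/\sqrt2$ exists with probability at least $1-C_ps^p$. Moreover, uniformly in $L$,}
\begin{equation}
\label{eq:deficit}
1-\frac{\EE\,\mathcal S}N=Q\sigma^4+O(s^5),\qquad \frac12\le\frac Q{K^4}\le18 .
\end{equation}
For small tolerance $\eta$ this gives
\begin{equation}
\sfull=(\eta/Q)^{1/4}\,[1+O(\eta^{1/4})],
\end{equation}
which contains the first two lines of Eq.~\eqref{eq:main}. The existence of the dominant mode was shown in Sec.~\ref{sec:average}, so it remains to prove Eq.~\eqref{eq:deficit}.

\paragraph{Expansion of the dominant mode:}
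The eigenvalue equation reads $\sum_{y\sim x}(1-\ee^{u_y-u_x})+\ii\Delta_x=E$. With $\theta=G\Delta$, the first two Taylor terms of $u(\Delta)$ are
\begin{equation}
\label{eq:u12}
u_1=-\ii\theta,\qquad u_2=-G\big(\theta H_0\theta-\tfrac12H_0\theta^2\big).
\end{equation}
To bound the remainder we do not sum the series, but expand the response. Let $X_1[u]$ be the linear Taylor term of $X[u]$. By Cauchy's estimate and Eq.~\eqref{eq:response}, in the norm $\EE\|(\cdot)\xi\|_*$,
\begin{equation}
\begin{aligned}
X_1[u]&=O(\Lambda\|u\|_*),\\
X[u]-X[0]-X_1[u]&=O(\Lambda\|u\|_*^2).
\end{aligned}
\end{equation}
Comparing orders in $u'=X[u]$ gives $u_1'=X[0]$ and $u_2'=X_1[u_1]$.

We write $\Phi=O_*(s^n)$ if $\EE\|\Phi\|_*^p\le C_ps^{np}$ for all $p$. Equation~\eqref{eq:MP} gives $u_1=O_*(s)$ and then $u_2=O_*(s^2)$. With $\tilde\chi=\min(1,2\chi)$, consider
\begin{equation}
\Phi_1=\tilde\chi(u-u_1),\qquad\Phi_2=\tilde\chi(u-u_1-u_2).
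\end{equation}
Both have zero expectation by translation invariance. The derivative of $\tilde\chi$ is $O(\Lambda)$ and is supported on $\chi\le1/2$, so by Eq.~\eqref{eq:boot} it contributes less than any power of $s$. The remaining parts of $\Phi_1'$ and $\Phi_2'$ are bounded by $C\Lambda\tilde\chi\|u\|_*$ and $C\Lambda(\tilde\chi\|u\|_*^2+\|\Phi_1\|_*)$, respectively. Two more applications of Eq.~\eqref{eq:MP} yield $\Phi_1=O_*(s^2)$ and $\Phi_2=O_*(s^3)$.

\paragraph{Synchronized fraction:}
Since $u_1$ is imaginary and $u_2$ is real, $r=\re u$ equals $u_2+O_*(s^3)$ on the event $\chi>1/2$. The John--Nirenberg inequality allows us to expand
\begin{equation}
\frac{\mathcal S}N=\frac{\av{\ee^{2r}}^2}{\av{\ee^{4r}}}=1-4\av{r^2}+O(\|r\|_*^3).
\end{equation}
Thus $1-\EE\,\mathcal S/N=4\EE\av{u_2^2}+O(s^5)$. The Fourier coefficients of $\theta$ have variance $\sigma^2/(N\mu_k^2)$, and Wick's theorem applied to Eq.~\eqref{eq:u12} gives $4\EE\av{u_2^2}=Q\sigma^4$.

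Bounding the numerator in Eq.~\eqref{eq:Q} by $3(\mu_k^2+\mu_l^2+\mu_{k+l}^2)$ shows $Q\le18K^4$. If $\mu_{k+l}\le\mu_l$, the summand is at least $\mu_l^{-2}\mu_{k+l}^{-2}$. Hence $Q\ge K^4-N^{-2}\sum_{k\ne0}\mu_k^{-4}$. This is at least $K^4/2$ because the smallest nonzero $\mu_k$ is degenerate, and Eq.~\eqref{eq:deficit} is proven.

\paragraph{The ring:}
For $d=1$ the numerator in Eq.~\eqref{eq:Q} equals $4\mu_k\mu_l\cos^2[(k+l)/2]$. Using dominated convergence and $\sum_{j\ne0,n}j^{-2}(n-j)^{-2}=2\pi^2/(3n^2)-6/n^4$, we find
\begin{equation}
\frac Q{N^6}\to\frac{16}{(2\pi)^8}\Big[\frac{2\pi^2}3\zeta(6)-6\zeta(8)\Big]=\frac1{226800}.
\end{equation}
With our definition of the threshold, the law of Ref.~\cite{MWE24} thus reads $\sfull\simeq(226800\,\eta)^{1/4}N^{-3/2}$ for large $N$ and small $\eta$.

\subsection{Lattices above four dimensions ($d\ge5$)}
\label{sec:high}

For $d\ge5$ the sums $K$ and $Q$ are bounded, so Eq.~\eqref{eq:deficit} would suggest a threshold independent of $N$. This is false. Heuristically, the extended mode has $\re E\sim\sigma^2$, while a mode in a nearly uniform region of radius $r$ has $\re E\sim r^{-2}$. Such regions occur up to $r^d\sim\ln N$. Accordingly, let
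\begin{equation}
\lambda=\ln N,\qquad\sigma_\pm=\lambda^{-1/d}(\ln\lambda)^{\pm3/2}.
\end{equation}

\textit{As $N\to\infty$, with probability tending to one uniformly in $\sigma$,}
\begin{equation}
\label{eq:jump}
\frac{\mathcal S}N=\begin{cases}1-o(1),&\sigma\le\sigma_-,\\ o(1),&\sigma_+\le\sigma\le1.\end{cases}
\end{equation}
\textit{In the first case the mode is dominant with gap $cL^{-2}$.} Hence $\sigma_-\le\sfull\le\sigma_+$ for every fixed $\eta\in(0,1)$ and large $N$.

\subsubsection{Full synchronization for $\sigma\le\sigma_-$}

Section~\ref{sec:average} only reaches $\sigma\sim\lambda^{-1/2}\ll\sigma_-$. We therefore apply it to small cells, and show that every cell of the lattice differs from a well-behaved one by a harmless change of detunings. We then repeat the arguments of Secs.~\ref{sec:criterion} and \ref{sec:average} on a coarse scale.

\paragraph{Local structure of the disorder:}
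Let $\ell=\lceil\lambda^2\rceil$. A \textit{cell} is any cube of side $\ell^2$, taken with periodic boundary conditions. On a cell, $\Lambda\le C\sqrt{\ln\lambda}$, and comparing means over nested cubes gives $\|u\|_\infty\le C\|u\|_*\ln\lambda$. By Eq.~\eqref{eq:boot}, with probability at least $1/2$ the cell has an eigenvector $\rho$ with
\begin{equation}
\label{eq:rho}
\|\rho-1\|_\infty\le\epsilon:=C\lambda^{-1/d}
\end{equation}
and eigenvalue $|E'|\le C$. By the pigeonhole principle there is a number $E_0$ such that Eq.~\eqref{eq:rho} and $|E'-E_0|\le\ell^{-3}$ hold together with probability at least $c\ell^{-6}$. We call such detunings on a cell \textit{regular} for $E_0$.

For any set $\mathcal F$, Gaussian concentration gives $\PP[\dist(\Delta,\mathcal F)\ge\sigma t]\le\ee^{-t^2/4}/\PP(\mathcal F)$ \cite{Maurey}. Let $\mathcal G$ be the set of $\Delta$ for which there is one $E_0$ such that, on each of the $N$ cells, $\Delta$ is within distance $3\sigma_-\sqrt\lambda$ of regular detunings. Then $\PP(\Delta\notin\mathcal G)\le C\ell^6N^{-5/4}$ for all $\sigma\le\sigma_-$.

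From now on we fix $\Delta\in\mathcal G^+$. On each cell it is the sum of regular detunings and a \textit{real} remainder $W$ with $\|W\|_2\le w:=3\sigma_-\sqrt\lambda+1$. Our parameters satisfy
\begin{equation}
\label{eq:small}
\epsilon^{d-2}w^2\to0,\qquad w\ell^{-1/2}\to0 .
\end{equation}
The first relation is where the exponent $1/d$ enters.

\paragraph{Resolvent of a cell:}
Let $\re(E_0-z)\ge\ell^{-2}/2$. Write $z=E'-\kappa+\ii\Omega$, so that $\kappa\ge\ell^{-2}/4$, and set $Y=W-\Omega$. By Eq.~\eqref{eq:gst}, the equation $(H-z)\rho f=\rho\varphi$ on the cell reads
\begin{equation}
\label{eq:cell}
\rho^{-2}\nabla\tr A_\rho\nabla f+(\kappa+\ii Y)f=\varphi .
\end{equation}
We use Moser's test functions \cite{Moser} with a Combes--Thomas weight \cite{CT}. Fix $p\ge2$ and a weight $m>0$ with $|\nabla\ln m|\le\delta/\ell$, where $\delta$ is a small constant. Define
\begin{equation}
\begin{gathered}
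\mathcal N=\sum_xm_x|f_x|^{p-2}\Big(\kappa|f_x|^2+\sum_{y\sim x}|f_x-f_y|^2\Big),\\
I_1=\sum m|Y||f|^p,\qquad F=\sum m|\varphi||f|^{p-1},\\
I_2=\sum m\min(|W|,|Y|)|f|^p .
\end{gathered}
\end{equation}
Multiply Eq.~\eqref{eq:cell} by $m\rho^2|f|^{p-2}\bar f$ and sum over the cell. Each edge contributes the expression $(f_x-f_y)(|f_x|^{p-2}\bar f_x-|f_y|^{p-2}\bar f_y)$, whose real part and modulus are both comparable to $(|f_x|^{p-2}+|f_y|^{p-2})|f_x-f_y|^2$. The variations of $m$ and $\rho$ add errors of at most $C(\delta+\epsilon)\mathcal N+C\epsilon I_1$. The real and imaginary parts therefore give
\begin{equation}
\begin{aligned}
\mathcal N&\le C(\epsilon I_1+F),\\
\Big|\sum mY|f|^p\Big|&\le C(\mathcal N+\epsilon I_1+F).
\end{aligned}
\end{equation}
At every site $|Y|\le2\min(|W|,|Y|)\mp Y$, with the upper sign if $\Omega\ge0$ and the lower sign otherwise. Hence $I_1\le C(I_2+\mathcal N+F)$, and so
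\begin{equation}
\label{eq:N}
\mathcal N\le C(\epsilon I_2+F).
\end{equation}

We split $I_2$ at a level $t$. Equation~\eqref{eq:cell} implies $|Y_xf_x|\le|\varphi_x|+2\sum_{y\sim x}|f_x-f_y|$. By Young's inequality, the sites with $|Y|>t$ thus contribute at most $C\mathcal N/t+2F$. For the other sites we use H\"older's inequality with $\|\min(|W|,t)\|_{d/2}^{d/2}\le t^{d/2-2}w^2$, together with Sobolev's inequality
\begin{equation}
\label{eq:sob}
\big\|m^{1/2}|f|^{p/2}\big\|_{2d/(d-2)}^2\le C\mathcal N .
\end{equation}
This gives
\begin{equation}
\epsilon I_2\le C\big[\epsilon/t+\epsilon(t^{d/2-2}w^2)^{2/d}\big]\mathcal N+2\epsilon F .
\end{equation}
Choose $t$ to be a large constant times $\epsilon$. The bracket is then small by Eq.~\eqref{eq:small}, and Eq.~\eqref{eq:N} becomes $\mathcal N\le CF$.

In particular, $R=(H-z)^{-1}$ exists on the cell. With H\"older's inequality for $F$, Eq.~\eqref{eq:sob} and $p^*=pd/(d-2)$, we obtain
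\begin{equation}
\label{eq:cellbound}
\|m^{\frac1p}f\|_p+\ell^{\frac2p}\|m^{\frac1p}f\|_{p^*}\le C\ell^2\|m^{\frac1p}\varphi\|_p .
\end{equation}
For $p=2$ and $m=1$ we also get $\|\nabla f\|_2\le C\ell\|\varphi\|_2$.

\paragraph{Comparison with identical oscillators:}
Let $R_0=(H_0+E_0-z)^{-1}$ and $\mathcal A=\rho(H-z)\rho$. Then
\begin{multline}
R_0-\mathcal A^{-1}=\mathcal A^{-1}\big[\nabla\tr(A_\rho-1)\nabla+(\rho^2-1)(E_0-z)\\
+\rho^2(E'-E_0)+\ii\rho^2W\big]R_0 .
\end{multline}
Since $\mathcal A$ is symmetric, the bounds just proven may be transposed. They show $\|\mathcal A^{-1}\nabla\tr\|_{2\to2}\le C\ell$ and $\|\mathcal A^{-1}\|_{2d/(d+2)\to2}\le C\ell$. Furthermore $\|\nabla R_0\|_{2\to2}\le C\ell$ and $\|R_0\|_{2\to2}=|E_0-z|^{-1}$. The first three terms are therefore $O(\epsilon\ell^2+\ell)$.

For the last term let $q=2d/(d-3)$. The heat kernel bound $\|\ee^{-tH_0}\|_{2\to q}\le C\min(t,\ell^4)^{-3/4}$ gives $\|R_0\|_{2\to q}\le C\ell^{1/2}$. Because $d\ge5$, we have $\|W\|_{2d/5}\le w$, so this term is $O(w\ell^{3/2})$. As $R=\rho\mathcal A^{-1}\rho$, we conclude that $\|R-R_0\|_{2\to2}=o(\ell^2)$ on each cell.

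To pass to the whole lattice, compute each column of $R$ in a cell centered near its site and extend it by zero. Equation~\eqref{eq:cellbound} with exponential weights shows decay on the length $\ell$. The resulting matrix therefore inverts $H-z$ up to an error of range $C\ell^2$ and size $\ee^{-c\ell}$. By the Neumann series, $R$ exists on the whole lattice and agrees with this matrix up to entries $\ee^{-c\ell-c|x-y|/\ell}$. The same holds for $R_0$.

We call a matrix $Z$ \textit{local of size} $\alpha$ if $\|1_BZ1_{B'}\|_{2\to2}\le\alpha\,e_{BB'}$ for all cubes $B,B'$ of side $\ell$, where $e_{BB'}=\ee^{-c\,\dist(B,B')/\ell}$. Sizes multiply under products, up to a change of constants. Taking the geometric mean of the comparison and decay estimates, we find on the whole lattice, uniformly in $z$,
\begin{gather}
\label{eq:local}
R-R_0\ \text{is local of size }o(\ell^2),\\
\label{eq:gain}
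\|1_BR1_{B'}\|_{p\to p^*}\le C\ell^{2-2/p}e_{BB'} .
\end{gather}
One consequence is that every eigenvalue $E''$ of $H$ obeys
\begin{equation}
\label{eq:edge}
\re(E''-E_0)\le o(\ell^{-2})\ \Rightarrow\ E''-E_0=o(\ell^{-2}).
\end{equation}
Indeed, let $\zeta=\ell^2(E''-E_0)$. The existence of $R$ forces $\re\zeta>-1/2$. At $z=E_0+\ell^{-2}(-1+\ii\,\im\zeta)$, the inequality $|E''-z|^{-1}\le\|R\|_{2\to2}$ becomes $(1+\re\zeta)^{-1}\le[1+(\im\zeta)^2]^{-1/2}+o(1)$, which implies Eq.~\eqref{eq:edge}.

\paragraph{Eigenvectors that are flat on the scale $\ell$:}
Let $T_0=(1+\ell^2H_0)^{-1}$ and $J=T_0^d$. Both are symmetric stochastic matrices and are local of size $C$. The heat kernel bounds give $J_{xy}\le C\ell^{-d}\ee^{-c|x-y|/\ell}$, and $(T_0)_{xy}\ge c\ell^{-d}$ for $|x-y|\le C\ell$. Let $[f]_p$ be the maximum of $\av{|f|^p}_B^{1/p}$ over cubes of side $\ell$. For a small constant $\epsilon_1$, suppose that $H\psi=E\psi$ with
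\begin{equation}
\label{eq:flat}
\av\psi=1,\quad\av{|\psi|^2}\le2,\quad\|J\psi-1\|_\infty\le\epsilon_1 .
\end{equation}
At $z=E_0-\ell^{-2}$, Eq.~\eqref{eq:local} gives $(E-z)^{-1}=\av{R\psi}=\ell^2[1+o(1)]$. Thus $E=E_0+o(\ell^{-2})$. The matrix $T=[1+\ell^2(H-E)]^{-1}$ therefore exists, and $T-T_0$ is local of size $o(1)$. From $\psi=T^d\psi$ we get $[\psi-J\psi]_2\le o(1)[\psi]_2$. From $\psi=T\psi$ and Eq.~\eqref{eq:gain} we get $[\psi]_{p^*}\le C[\psi]_p$. Hence, for each fixed $p$,
\begin{equation}
\label{eq:psi}
[\psi-1]_2\le\|J\psi-1\|_\infty+o(1),\qquad[\psi]_p\le C_p .
\end{equation}

Since $\psi$ may vanish at some sites, we cannot divide by it. Instead we use $M=1+(\psi-1)J$, which maps the constant vector $1$ to $\psi$. As $M-1$ is local of size $C\epsilon_1$, $M$ is invertible. The analog of Eq.~\eqref{eq:gst} is
\begin{equation}
\label{eq:Z}
M\tr(1-T)M=1-T_0+Z ,
\end{equation}
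where $Z$ is symmetric, local of size $C\epsilon_1$, and $Z1=0$.

The matrix $Z$ acts only on variations. To see this, partition the lattice into a grid of boxes $B$ with sides between $\ell$ and $2\ell$. With box means $f_B$ and blocks $Z_{BB'}=1_BZ1_{B'}$, the properties $Z=Z\tr$ and $Z1=0$ give
\begin{multline}
\varphi\tr Zf=\sum_{B,B'}\big[(\varphi-\varphi_B)\tr Z_{BB'}(f-f_B)\\
+(\varphi_B-\varphi_{B'})\,1\tr Z_{BB'}(f-f_{B'})\\
-\tfrac12(\varphi_B-\varphi_{B'})(f_B-f_{B'})\,1\tr Z_{BB'}1\big].
\end{multline}
Let $B^*$ be the union of $B$ and its neighbors, and let $v_B(f)=\|1_{B^*}(f-\av f_{B^*})\|_2$. Then $\ell^{d/2}|f_B-f_{B'}|$ is at most $C$ times the sum of $v(f)$ along a shortest chain of boxes from $B$ to $B'$. The exponential decay absorbs the sums over chains, so
\begin{equation}
\label{eq:Zbound}
|\varphi\tr Zf|\le C\epsilon_1\sum_{B,B'}e_{BB'}\,v_B(\varphi)\,v_{B'}(f).
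\end{equation}
We compare this with the identity, valid for real $m$,
\begin{multline}
\label{eq:form}
2\re f^\dagger m(1-T_0)f=\sum_{x,y}(T_0)_{xy}m_x|f_x-f_y|^2\\
+\sum_x|f_x|^2[(1-T_0)m]_x .
\end{multline}
For $m=1$ it shows $\mathcal E(f):=f^\dagger(1-T_0)f\ge c\sum_Bv_B(f)^2$. Hence $|f^\dagger Zf|\le C\epsilon_1\mathcal E(f)$. The spectrum of $T_0$ also gives $\mathcal E(f)\ge c(\ell/L)^2\|f-\av f\|_2^2$.

\paragraph{Dominance:}
Let $Mf$ be an eigenvector with eigenvalue $E+\zeta/\ell^2$ and $\re\zeta\le(\ell/L)^2$. Then $\zeta=o(1)$ by Eq.~\eqref{eq:edge}. Equation~\eqref{eq:Z} gives $(1-T_0+Z)f=\zeta(1+\zeta)^{-1}M\tr Mf$, and therefore
\begin{equation}
\zeta=[1+O(\epsilon_1)]\,\mathcal E(f)/\|f\|_2^2 .
\end{equation}
If $\zeta=0$, then $f$ is constant. As $\av{\psi^2}=1+O(\epsilon_1)$, the eigenvalue $E$ is simple. If $\zeta\ne0$, property (i) gives $1\tr M\tr Mf=0$. This implies $\|f-\av f\|_2\ge\|f\|_2/2$, and so $\re\zeta\ge c(\ell/L)^2$. Thus $\psi$ is dominant with gap $cL^{-2}$.

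\paragraph{Response:}
We keep the normalization $\av\psi=1$ and write $\delta\psi=Mf-\av{Mf}\psi$ with $\av f=0$. Property (iii) and Eq.~\eqref{eq:Z} give
\begin{equation}
\label{eq:lin}
(1-T_0+Z)f=\varphi:=-\ii\ell^2M\tr T\psi(h-h_\psi).
\end{equation}
On a cube of side $\ell$ we have $\|1_B\psi h\|_{2d/(d+2)}\le\ell[\psi]_d\|1_Bh\|_2$. Together with the transpose of Eq.~\eqref{eq:gain} and $\|h_\psi\|_2\le C\|h\|_2$, this shows $\|\varphi\|_2\le C\ell^2\|h\|_2$. Multiplying Eq.~\eqref{eq:lin} by $f^\dagger$ gives $\|f\|_2\le C(L/\ell)^2\|\varphi\|_2$.

A bound independent of $L$ follows from a weight like the one used to prove Rellich's inequality \cite{DaviesHinz}. For any site $x_0$ let
\begin{equation}
m_0=(1+|x-x_0|/\ell)^{-4},\quad m=m_0+\ell^{-2}G_+*m_0 .
\end{equation}
Since $d>4$, Eq.~\eqref{eq:Gplus} and the bound on $\nabla G$ give $m^2\asymp m_0$ and $|\nabla m|\le Cm^{3/2}/\ell$. Moreover,
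\begin{equation}
(1-T_0)m=m_0-\av{m_0}\ge cm^2-C(\ell/L)^4 .
\end{equation}
Multiply Eq.~\eqref{eq:lin} by $f^\dagger m$, and set $\Theta=\sum_Bm_Bv_B(f)^2+\|mf\|_2^2$. By Eq.~\eqref{eq:form}, the term with $1-T_0$ has real part at least $c\Theta-C(\ell/L)^4\|f\|_2^2$. For the term with $Z$ we use
\begin{equation}
v_B(m\bar f)\le Cm_Bv_B(f)+Cm_B^{3/2}\|1_{B^*}f\|_2 .
\end{equation}
The ratio $m_B/m_{B'}$ grows at most quadratically with $\dist(B,B')/\ell$, so Eq.~\eqref{eq:Zbound} bounds this term by $C\epsilon_1\Theta$. Altogether $c\Theta\le\|mf\|_2\|\varphi\|_2+C\|\varphi\|_2^2$, that is, $\|mf\|_2\le C\|\varphi\|_2$. As $x_0$ is arbitrary,
\begin{equation}
\label{eq:coarse}
\|J\delta\psi\|_\infty\le C[f]_2\le C\ell^{2-d/2}\|h\|_2 .
\end{equation}

\paragraph{Synchronized fraction:}
We now apply Sec.~\ref{sec:average} to $u=J\psi-1$, with the maximum norm and with $\epsilon_1$ in place of $\epsilon_0$. Let $\mathcal U$ be the subset of $\mathcal G^+$ on which an eigenvector satisfies Eq.~\eqref{eq:flat} with strict inequalities. By dominance this eigenvector is unique and smooth, and $\mathcal U$ is open. Equation~\eqref{eq:psi} shows that the bound on $\av{|\psi|^2}$ is never attained, which gives property (a). Equation~\eqref{eq:coarse} gives (b) with $\Lambda=C\ell^{-1/2}\sqrt\lambda\to0$.

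By Eq.~\eqref{eq:boot}, $\Delta\in\mathcal U$ and $\|u\|_\infty=o(1)$ with probability tending to one. Equation~\eqref{eq:psi} then gives $\av{|\psi-1|^2}=o(1)$ and $\av{|\psi|^6}\le C$. Hence $\av{|\psi-1|^4}=o(1)$, which proves the first line of Eq.~\eqref{eq:jump}.

\subsubsection{Loss of synchronization for $\sigma\ge\sigma_+$}

The mechanism here is the one described in Refs.~\cite{Izyumov,Silvestrov}. Since $H$ is not normal, a trial state does not prove that an eigenvalue exists. We use the time evolution instead.

\paragraph{A weakly damped mode:}
Let $r=\lfloor c(\lambda/\ln\lambda)^{1/d}\rfloor$ and $t=cr^2/\ln r$ with $c$ small. Call a cube of side $2r+1$ \textit{quiet} if $|\Delta_x|\le1/(4t)$ on it. This has probability at least $(c/t)^{(2r+1)^d}\ge N^{-1/2}$. A fixed list of $cN/r^d$ disjoint cubes thus contains a quiet one with probability tending to one. We condition on which is the first, and call its center $0$.

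By the Feynman--Kac formula, $(\ee^{-tH})_{00}$ is a sum over random walks that return to $0$, each with the phase $-\int\Delta\,d\tau$. For walks that stay in the cube the phase is at most $1/4$ in modulus. The others have total weight at most $2d\,\ee^{-r^2/(8t)}\ll t^{-d/2}$. Therefore
\begin{equation}
\label{eq:return}
|(\ee^{-tH})_{00}|\ge ct^{-d/2}.
\end{equation}

Next we use a fractional moment \cite{AM}. We have $R_{00}(z)=1/[\ii\Delta_0-\Sigma(z)]$, where $\Sigma$ does not depend on $\Delta_0$. After the conditioning, $\Delta_0$ is still independent of the other detunings, and its density is at most $Ct$ because $\sigma t\ge1$. Hence $\EE|R_{00}(z)|^{1/2}\le C\sqrt t$ for almost every $z$. With probability tending to one,
\begin{equation}
\int_{|z|\le2\lambda}|R_{00}|^{1/2}\,d^2z\le\lambda^3\sqrt t,\qquad\|\Delta\|_\infty\le\lambda .
\end{equation}

Suppose that all eigenvalues have real part at least $2\kappa$, where now $\kappa=C_1t^{-1}\ln t$. They then lie in the rectangle $[2\kappa,4d]+\ii[-\lambda,\lambda]$. Consider the contour at distance $\kappa$ around it. The function $|R_{00}|^{1/2}$ is subharmonic off the spectrum, so averaging over disks of radius $\kappa$ gives $|R_{00}|\le\kappa^{-4}\lambda^6t$ on this contour. Cauchy's formula then yields $|(\ee^{-tH})_{00}|\le C\lambda^7t^{5-C_1}$. Since $\lambda\le t^d$, this contradicts Eq.~\eqref{eq:return} for a large constant $C_1$. The least damped mode thus has $\re E\le2\kappa$.

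\paragraph{Synchronized fraction:}
Normalize this mode by $\|\psi\|_2=1$. Then $\re E=\|\nabla\psi\|_2^2$, and the eigenvalue equation gives
\begin{equation}
\sum_x(\Delta_x-\im E)^2|\psi_x|^2\le\|H_0\psi\|_2^2\le4d\,\re E\le8d\kappa .
\end{equation}
At least half of the weight therefore lies on the $n$ sites with $|\Delta_x-\im E|\le4\sqrt{d\kappa}$. The Cauchy--Schwarz inequality gives $\mathcal S\le4n$. The Glivenko--Cantelli theorem, applied to $\Delta_x/\sigma$, bounds $n$ uniformly in $\im E$, and we find
\begin{equation}
\frac{\mathcal S}N\le\frac{C\sqrt\kappa}\sigma+o(1)\le\frac{C(\ln\lambda)^{1+1/d}}{\sigma\lambda^{1/d}}+o(1).
\end{equation}
For $\sigma\ge\sigma_+$ this tends to zero, which completes the proof of Eq.~\eqref{eq:jump}.

\section{Conclusions}
\label{sec:concl}

We have determined how the threshold of full synchronization of dissipatively coupled harmonic oscillators scales with system size in every dimension. The law $N^{-3/2}$ of the ring becomes $N^{-1/2}$ on the square lattice, $N^{-1/6}$ on the cubic lattice and $(\ln N)^{-1/2}$ in four dimensions. In these cases the initial decrease of the synchronized fraction is given by an explicit lattice sum, with an error that is uniform in $N$. Below the threshold all other modes typically decay at a rate of at least $cL^{-2}$, as they do for identical oscillators.

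Above four dimensions the synchronized fraction drops from one to zero at $(\ln N)^{-1/d+o(1)}$. The threshold therefore vanishes in the thermodynamic limit in every dimension. This differs from the ordered phase reported for self-sustained oscillators \cite{Hong}: without saturation of the amplitudes, a single favorable region can outlast the rest of the lattice.

Some questions remain open. For $d\le4$ we have located the first departure from full synchronization, but have not described the subsequent decay of $\mathcal S$. For $d\ge5$ the threshold is known only up to powers of $\ln\ln N$, and the result is asymptotic. The proofs also rely on Gaussian concentration, so other frequency distributions require further work.

\end{document}
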